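# The Maximum Entropy Counting Formula under Arbitrary Linear Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider the assignments of $n$ balls to $m$ bins that obey $\ell$ linear constraints, scaled so that moving one ball changes the vector of constrained quantities by at most 1 in Euclidean norm. Let $H^*$ be the maximum entropy compatible with the constraints, and $\Sigma$ the covariance matrix of the constrained quantities under the maximizing distribution. We prove that

$$e^{H^*}/\sqrt{\det(I+\Sigma)}$$

is an upper bound on the number of exact solutions, and a lower bound on the number of assignments that meet every constraint to within 76. There is no condition on $n$, $m$, $\ell$, the coefficients, or the feasible right-hand side. Formulas of this kind were previously known under the regularity hypotheses of a local limit theorem.

The lower bound is a counting form of the recently proved Komlós conjecture, with an optimal logarithmic cost in place of the known linear one. Its proof computes the distribution of the optimum of a random convex program. We deduce a local limit estimate valid in every dimension, and entropy concentration at tolerances of order $1/n$. We also determine the number of contingency tables with arbitrary margins, and of integer flows on any acyclic graph, up to a factor $e^{O(\ell)}$.

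# Table of contents

1 Introduction · 2 Constraints and tolerances · 3 Counting, general case · 4 Counting with unbounded variables · 5 Conclusion · Appendix A Proofs for §2 and §3 · Appendix B Proofs for §4

# 1 Introduction

The maximum entropy (MaxEnt) method rests on a counting statement: the number of configurations obeying given linear constraints is roughly $e^{H^*}$, where $H^*$ is the largest entropy of a distribution obeying them on average. Jaynes's entropy concentration theorem [Jay82], the conditional limit theorem, and the equivalence of ensembles in statistical mechanics are all consequences. How far they can be trusted at finite size depends on the error in that statement.

Oikonomou and Grünwald [OG16] made entropy concentration non-asymptotic. They allowed a tolerance on the constraints, and used the multivariate Berry-Esseen theorem to show that the relaxed constraints have many solutions. Their argument needs the number of balls to exceed a high power of the number of constraints, and the tolerance to be much larger than the effect of one ball.

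The Gaussian heuristic predicts more: the correction to $e^{H^*}$ should be the square root of a covariance determinant. We show that this prediction holds for *every* linear system, once each constraint is given a tolerance comparable to the effect of a single ball.

## The setting

An *assignment* is a sequence $x\in\{1,\dots,m\}^n$, where $x_i$ is the bin that receives ball $i$. Putting ball $i$ into bin $j$ contributes a vector $a_{ij}\in\mathbb R^\ell$, and the constraints are imposed on

$$S(x)=\sum_i a_{ix_i}.$$

Constraints on bin frequencies are the case where $a_{ij}$ does not depend on $i$. The 0-1 solutions of a linear system are the case $m=2$. Nothing below changes if each ball has its own finite set of bins. We choose units so that

$$\|a_{ij}-a_{ij'}\|_2\leqslant 1\quad\text{for all } i,j,j'. \tag{1.1}$$

A *fractional assignment* $p=(p_{ij})$ gives each ball a probability vector on the bins. Placing the balls independently according to these vectors defines a distribution $\Pr_p$. Its entropy is $H(p)=-\sum p_{ij}\ln p_{ij}$. Under it $S$ has mean $S(p)=\sum p_{ij}a_{ij}$ and a covariance matrix that we call $\Sigma(p)$.

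**Theorem 1.1.** *Suppose that $S(p)=b$ for some fractional assignment $p$. Let $p^*$ be the one of largest entropy, and put $H^*=H(p^*)$, $\Sigma=\Sigma(p^*)$. Then*

$$\#\{x: S(x)=b\}\ \leqslant\ \frac{e^{H^*}}{\sqrt{\det(I+\Sigma)}}\ \leqslant\ \#\{x:\|S(x)-b\|_\infty\leqslant 76\}.$$

The theorem has a probabilistic counterpart. For every $p$,

$$\max_b\ \Pr\nolimits_p(S=b)\ \leqslant\ \det(I+\Sigma(p))^{-1/2}\ \leqslant\ \Pr\nolimits_p\big(\|S-S(p)\|_\infty\leqslant 76\big). \tag{1.2}$$

In both statements the right-hand inequality is the main result. The coefficients may be irrational, the constraints may be dependent or more numerous than the balls, and $b$ may lie on the boundary of the feasible region.

## Relevance and related work

Barvinok and Hartigan [BH10] proposed the maximum entropy Gaussian formula for counting integer points in polytopes. They proved it, with small relative error, under spectral and arithmetic conditions. Kuperberg, Lovett and Peled [KLP17] proved a related local limit theorem for highly symmetric systems. In statistical physics, Squartini and Garlaschelli [SG17] proposed that the entropy gap between the canonical and microcanonical ensembles is governed by $\frac12\ln\det\Sigma$; see [GHR18] for dense graphs with given degrees. Our estimates are coarser than an asymptotic formula, but require no regularity. In this they resemble the estimate of Barvinok and Rudelson [BR21], which gives the *volume* of any polyhedron to within $e^{O(\ell)}$ using log-concavity. That tool is not available for general discrete sums.

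Even the non-emptiness of the last set in Theorem 1.1 amounts, up to the constant, to the Komlós conjecture. This was proved by Guo, Fang and Lu [GFL26], with a simpler proof in [KL26], and we use it as an input. The closest predecessor of our lower bound is due to Akbas and Sra [AS26]. As a case of a result on matrix sums, they show that a fraction $e^{-O(\operatorname{tr}\Sigma)}$ of all signings have constant discrepancy, and they give versions with prescribed marginals. For $n$ unit vectors that fraction is exponentially small in $n$. Ours is at least $(1+n/(4\ell))^{-\ell/2}$, and the determinant gives the correct fraction to within $e^{O(\ell)}$ for each individual system.

For contingency tables with arbitrary margins, Barvinok [Bar09] showed that the maximum entropy determines the count to within $N^{O(\ell)}$, where $N$ is the sum of the entries. Shapiro [Sha10] improved the upper bound, and Brändén, Leake and Pak [BLP23] the lower bound; see [LM24] and [LY26] for flows. The gaps in these bounds grow with the margins. Sharp asymptotics are known for well-balanced margins [BH12]. Theorem 4.2 reduces the gap to $e^{O(\ell)}$ for all margins. Randomized approximation schemes for tables and flows have recently been found [OAI26], [CL26]. They compute the count, while we are after a formula for it.

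## Summary

In §2 we collect what we need about MaxEnt assignments and rounding. §3 gives the upper and lower bounds, followed by their consequences for local probabilities, randomized rounding and entropy concentration. In §4 we treat non-negative integer variables, and remove the tolerance for tables and flows. Proofs are in the Appendices. We have not tried to optimize constants.

# 2 Constraints and tolerances

## 2.1 The MaxEnt assignment

The link between counts and probabilities is the following standard fact.

**Proposition 2.1.** *In the setting of Theorem 1.1, $\Pr_{p^*}(x)=e^{-H^*}$ for every $x$ with $S(x)=b$.*

Assignments that only nearly satisfy the constraints can have very different probabilities. So the lower bound in (1.2) does not by itself give the one in Theorem 1.1. We will obtain both from one weighted inequality, Theorem 3.3.

## 2.2 Tolerances and rounding

**Theorem 2.2. (Guo, Fang and Lu, [GFL26])** *For any finite family of vectors $v_r\in\mathbb R^\ell$ with $\|v_r\|_2\leqslant1$ there are signs $\varepsilon_r=\pm1$ such that $\|\sum_r\varepsilon_rv_r\|_\infty<3\sqrt{2\pi}<8$.*

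The bit-by-bit rounding of Lovász, Spencer and Vesztergombi [LSV86] converts this into the form we need.

**Proposition 2.3.** *For every fractional assignment $q$ and every $\theta\in\mathbb R^\ell$ there is an assignment $x$, with $q_{ix_i}>0$ for all $i$, such that*

$$\|S(x)-S(q)\|_\infty\leqslant 8\quad\text{and}\quad \theta\cdot S(x)\leqslant\theta\cdot S(q).$$

**Example 2.4.** Let an odd number of balls contribute $\pm1/2$ each, and let $b=0$. This is fractionally feasible, but no assignment comes closer to $b$ than $1/2$. Thus the tolerance in Theorem 1.1 is optimal up to a constant factor, however large $n$ is.

# 3 Counting, general case

We write $\gamma$ for the standard Gaussian density on $\mathbb R^\ell$, $\gamma_1$ for the one on $\mathbb R$, and $\preccurlyeq$ for the positive semidefinite order.

## 3.1 The upper bound

One analytic estimate serves both halves of Theorem 1.1.

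**Lemma 3.1.** *Take finitely many vectors $v_r\in\mathbb R^\ell$ with $\|v_r\|_2\leqslant\rho$, weights $\mu_r\geqslant0$, and phases $\alpha_r\in\mathbb R$. With $M=\sum_r\mu_rv_rv_r^T$,*

$$\int\exp\Big(-\sum_r\mu_r\big(1-\cos(\theta\cdot v_r+\alpha_r)\big)\Big)\gamma(\theta)\,d\theta\ \leqslant\ \det\Big(I+\frac{M}{1+\rho^2}\Big)^{-1/2}.$$

The proof adapts the integration by parts used by Mermin [Mer67] for classical spin systems. Because the phases are arbitrary, the bound also holds when $\gamma$ is replaced by any mixture of its translates. Combining it with the characteristic function method of Esseen [Ess68] gives:

**Theorem 3.2.** *For every fractional assignment $p$, every $b\in\mathbb R^\ell$ and every $\sigma>0$,*

$$E_p\exp\Big(-\frac{\|S-b\|_2^2}{2\sigma^2}\Big)\leqslant\det\Big(I+\frac{\Sigma(p)}{1+\sigma^2}\Big)^{-1/2}.$$

Letting $\sigma\to0$ yields the left half of (1.2). Proposition 2.1 then yields the left half of Theorem 1.1.

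## 3.2 The lower bound

**Theorem 3.3.** *For every fractional assignment $p$ and all weights $\omega_{ij}>0$,*

$$\sum_{x:\ \|S(x)-S(p)\|_\infty\leqslant76}\ \prod_i\omega_{ix_i}\ \geqslant\ \frac{\exp\big(\sum_{i,j}p_{ij}\ln(\omega_{ij}/p_{ij})\big)}{\sqrt{\det(I+\Sigma(p))}}.$$

The choice $\omega\equiv1$, $p=p^*$ completes Theorem 1.1. The choice $\omega=p$, after discarding bins of probability zero, completes (1.2).

To prove the theorem we maximize a random concave function over the fractional assignments, with a barrier that confines $S$ to a cube. A maximizer always exists, so the probabilities of its possible supports add up to at least 1. We bound these probabilities by a change of variables, as in the Kac-Rice formula. The noise is Gumbel, as in the perturb-and-MAP method [PY11], [HJ12], which makes them proportional to product weights. Each assignment in a slightly larger cube then accounts for only a limited share of the total, so there must be many of them.

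The derivative of the barrier is the odd function $u:(-4,4)\to\mathbb R$ given by

$$u(s)=s\quad(0\leqslant s\leqslant3),\qquad u(s)=2+\frac1{4-s}\quad(3\leqslant s<4).$$

It is continuously differentiable, with $u'\geqslant1$.

A *support* $F=(F_1,\dots,F_n)$ is a non-empty set of bins for each ball. Choose $j_i\in F_i$, and let $A_F$ be the matrix with columns $a_{ij}-a_{ij_i}$, for all $i$ and all $j\in F_i\setminus\{j_i\}$. Changing the $j_i$ multiplies $A_F$ on the right by a unimodular matrix, so $\det(A_F^TA_F)$ depends only on $F$. An empty determinant is 1. Let $S_F$ be the set of points of $(-4,4)^\ell$ of the form $S(q)$, with $q$ a fractional assignment whose support is $F$.

**Lemma 3.4.** *Suppose that $S(p)=0$ for some fractional assignment $p$. Given real numbers $c_{ij}$, put*

$$p^\theta_{ij}=e^{c_{ij}+\theta\cdot a_{ij}}/Z_i(\theta),\qquad Z_i(\theta)=\sum_je^{c_{ij}+\theta\cdot a_{ij}}.$$

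*Then, with the supremum of the empty set taken to be 0,*

$$1\leqslant\sum_F\det(A_F^TA_F)\int_{\mathbb R^\ell}\Big(\prod_i\prod_{j\in F_i}p^\theta_{ij}\Big)\sup_{s\in S_F}\prod_{k=1}^\ell u'(s_k)\,\gamma_1\big(\theta_k+u(s_k)\big)\,d\theta. \tag{3.1}$$

Roughly speaking, the sum over $F$ contributes a factor $\det(I+\Sigma)$. By Lemma 3.1, the integral over $\theta$ contributes $\det(I+\Sigma)^{-1/2}$. Their product is the square root in Theorem 3.3.

## 3.3 Local probabilities and rounding

The two bounds determine the probability of a cube around the mean at every scale above a constant.

**Corollary 3.5.** *Let $t\geqslant76$, $\Sigma=\Sigma(p)$ and $P_t=\Pr_p(\|S-S(p)\|_\infty\leqslant t)$. Then*

$$\det\Big(I+\frac{76^2\,\Sigma}{t^2}\Big)^{-1/2}\leqslant P_t\leqslant e^{\ell/2}\det\Big(I+\frac{\Sigma}{1+t^2}\Big)^{-1/2}.$$

*In particular, $\big|\ln P_t+\tfrac12\ln\det(I+\Sigma/t^2)\big|\leqslant5\ell$.*

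The quantity $-\ln P_t$ is the relative entropy of $\Pr_p$ conditioned on the cube with respect to $\Pr_p$. So the corollary establishes the log-determinant law for the gap between ensembles, for all constraints with a tolerance, with error $O(\ell)$.

No formula in terms of $\Sigma$ and $t$ can have error $o(\ell)$. If the coordinates of $S$ are independent fair signs $\pm1/2$, then $P_t=1$. If each coordinate is instead a sum of $k>4t^2$ fair signs $\pm1/(2\sqrt k)$, then $\Sigma$ is unchanged, but $P_t=c^\ell$ with $c<1$.

The freedom to choose $\omega$ in Theorem 3.3 is dual to the freedom to prescribe marginals.

**Corollary 3.6.** *For every fractional assignment $p$ there is a random assignment $X$ such that $\Pr(X_i=j)=p_{ij}$ for all $i,j$, such that $\|S(X)-S(p)\|_\infty\leqslant76$ always, and whose entropy satisfies*

$$H(X)\geqslant H(p)-\tfrac12\ln\det(I+\Sigma(p)).$$

*No random assignment with the first two properties has entropy exceeding this bound by more than $5\ell$.*

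**Example 3.7.** Let $\|v_i\|_2\leqslant1$, give ball $i$ the contributions $\pm v_i/2$, and take $b=0$. The number of signings with $\|\sum_i\varepsilon_iv_i\|_\infty\leqslant152$ is at least

$$2^n\det\Big(I+\tfrac14\sum_iv_iv_i^T\Big)^{-1/2}\ \geqslant\ 2^n\Big(1+\frac n{4\ell}\Big)^{-\ell/2}.$$

**Example 3.8.** Consider $k$-uniform hypergraphs on $\ell$ vertices. Each $k$-set is a ball, which contributes either 0 or its indicator vector divided by $\sqrt k$. For every fractionally feasible degree sequence, Theorem 1.1 gives one number that bounds the count of exact realizations from above, and the count of realizations with all degrees correct to within $76\sqrt k$ from below. Already for $k=3$, deciding whether an exact realization exists is NP-complete [DLMO18].

## 3.4 Concentration around the MaxEnt vector

We return to the setting of [OG16]. The frequency vector $f$ of an assignment is subject to $\ell$ constraints $A^Ef=b^E$ and $A^If\leqslant b^I$. The columns of the combined matrix $A$ are at Euclidean distance at most 1 from one another. Let $\mathcal C(\delta)$ be the set of vectors that violate no constraint by more than $\delta$. Let $\varphi^*$ be the MaxEnt probability vector in $\mathcal C(0)$, assumed positive as in [OG16]. Let $\Lambda^*$ be the $\ell_1$ norm of the Lagrange multipliers of the $\ell$ constraints.

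**Corollary 3.9.** *Let $\delta\geqslant76/n$ and $\vartheta\geqslant1/\sqrt n$. Among the assignments with $f\in\mathcal C(\delta)$, the fraction with $\|f-\varphi^*\|_2>\vartheta$ is at most*

$$\exp\Big(n\Lambda^*\delta+\frac\ell2\ln\Big(1+\frac{2888}{\ell n\delta^2}\Big)-\frac{(\vartheta\sqrt n-1)^2}2\Big).$$

This should be compared with Theorem 4.1 of [OG16]. That result excludes binding inequalities and involves a third moment that can grow with $m$. It is informative only when $n$ is at least of order $\ell^{7/2}$ and, by Remark 4.3 there, when $\delta$ decays more slowly than $n^{-3/4}$. Corollary 3.9 has none of these restrictions.

# 4 Counting with unbounded variables

## 4.1 Integer points in polytopes

Let $A$ be a real $\ell\times n$ matrix with columns $a_j$. Assume that $\{y\geqslant0:Ay=b\}$ is bounded and contains a positive vector; variables forced to be zero can simply be deleted. Following [BH10], let $z$ maximize

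$$\mathcal H(y)=\sum_j\big((1+y_j)\ln(1+y_j)-y_j\ln y_j\big)$$

over this polytope. Then $z$ is positive. Independent geometric variables with means $z_j$ give probability $e^{-\mathcal H(z)}$ to every integer point of the polytope [BH10]. In this section we put

$$\Sigma=\sum_jz_j(1+z_j)\,a_ja_j^T,\qquad \mathcal G=\frac{e^{\mathcal H(z)}}{\sqrt{\det(I+\Sigma)}}.$$

**Theorem 4.1.** *Suppose that $\|a_j\|_2\leqslant1$ for all $j$. Then*

$$\#\{x\in\mathbb Z^n_{\geqslant0}:Ax=b\}\leqslant3^\ell\,\mathcal G,$$

*and for every $\lambda\in\mathbb R^\ell$, in particular for $\lambda=0$,*

$$\sum_{x\in\mathbb Z^n_{\geqslant0}:\ \|Ax-b\|_\infty\leqslant77}e^{\lambda\cdot(Ax-b)}\ \geqslant\ e^{-3\ell}\,\mathcal G. \tag{4.1}$$

Neither the tolerance nor the error factors depend on the sizes of the $z_j$.

## 4.2 Tables and flows, with no tolerance

Let $A$ be the incidence matrix of an acyclic directed graph on $\ell$ vertices, with column $e_v-e_{v'}$ for an edge from $v$ to $v'$. Let $b$ be an integer vector, and $K(b)$ the number of non-negative integer flows $x$ with $Ax=b$. Complete bipartite graphs give contingency tables, and complete graphs give the Kostant partition function. Here $\Sigma$ is the Laplacian of the graph with edge weights $z_j(1+z_j)$.

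**Theorem 4.2.** *For every acyclic directed graph on $\ell$ vertices, and every integer $b$ that admits a positive real flow,*

$$e^{-9\ell}\,\mathcal G\leqslant K(b)\leqslant e^{3\ell/2}\,\mathcal G.$$

The proof uses the coefficient bound of [BLP23], which ordinarily loses a factor comparable to each margin. Inequality (4.1) lets us apply it to a truncated generating function, in which every margin is at most 108.

**Example 4.3.** For $k\times k$ tables with all line sums equal to $k$ we have $z\equiv1$ and

$$\mathcal G=4^{k^2}(1+2k)^{-(k-1)}(1+4k)^{-1/2}.$$

So the count is $4^{k^2}k^{-k}e^{O(k)}$, in agreement with the known asymptotics for this regular case. The general bounds of [BLP23] place it between $4^{k^2}k^{-2k}e^{-O(k)}$ and $4^{k^2}$. Theorem 4.2 retains its accuracy when the margins are arbitrarily uneven and any set of cells is required to be zero.

# 5 Conclusion

With a constant tolerance on each constraint, maximum entropy counts the solutions of any linear system, and the correction term is $\frac12\ln\det(I+\Sigma)$. The spectral and arithmetic hypotheses of local limit theorems are needed only to reach zero tolerance, or an error below $O(\ell)$ in the logarithm. For tables and flows even the tolerance can be dropped.

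Two questions remain. We do not know the smallest constant that can replace 76. Also, the proof does not provide an efficient sampler for the distribution in Corollary 3.6.

# Appendix A Proofs for §2 and §3

## Proof of Proposition 2.1

Regard $x$ as a fractional assignment $q$. The function $-y\ln y$ has infinite slope at 0, so optimality forces the support of $p^*$ to contain that of $q$. Hence $p^*+\epsilon(q-p^*)$ is feasible for small $\epsilon$ of either sign. The derivative of the entropy at $\epsilon=0$ must vanish, which says that $\sum q_{ij}\ln p^*_{ij}=\sum p^*_{ij}\ln p^*_{ij}$.

## Proof of Proposition 2.3

Suppose first that all entries of $q$ are multiples of $2^{-r}$, with $r\geqslant1$. For each ball, an even number of entries are odd multiples; group them in pairs $(j,j')$. Apply Theorem 2.2 to all the vectors $a_{ij}-a_{ij'}$ so obtained. Reversing every sign if necessary, we may assume that the signed sum has non-positive inner product with $\theta$.

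For a pair with sign $\varepsilon$, add $\varepsilon2^{-r}$ to $q_{ij}$ and subtract it from $q_{ij'}$. The result is a fractional assignment whose entries are multiples of $2^{-(r-1)}$. Its support has not grown, $\theta\cdot S$ has not increased, and $S$ has moved by at most $8\cdot2^{-r}$ in each coordinate. After $r$ such steps we reach the required $x$.

A general $q$ is a limit of dyadic fractional assignments supported inside its support. Some $x$ works for infinitely many of them, and hence for $q$.

## Proof of Lemma 3.1

Write $\phi_r=\theta\cdot v_r+\alpha_r$. For $0\leqslant t\leqslant1$ put

$$V(\theta)=\tfrac12\|\theta\|_2^2+t\sum_r\mu_r(1-\cos\phi_r),\qquad Z(t)=(2\pi)^{-\ell/2}\int e^{-V}d\theta.$$

Let $\langle\cdot\rangle$ denote the average under the density proportional to $e^{-V}$. We have $\nabla^2V\preccurlyeq Q$, where $Q=I+tM$.

Fix $r$ with $v_r\neq0$. Set $y=Q^{-1}v_r$, $\eta=y\cdot v_r$ and $c=\langle\cos\phi_r\rangle$. Integration by parts in the direction $y$ gives

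$$\langle\sin\phi_r\ \partial_yV\rangle=\eta c,\qquad\langle(\partial_yV)^2\rangle=\langle\partial_y^2V\rangle\leqslant y^TQy=\eta.$$

Since $\langle\sin^2\phi_r\rangle\leqslant1-c^2$, Cauchy-Schwarz yields $\eta^2c^2\leqslant\eta(1-c^2)$, that is, $c^2\leqslant1/(1+\eta)$. Therefore

$$1-c\geqslant\frac{1-c^2}2\geqslant\frac{\eta}{2(1+\eta)}=\tfrac12v_r^T(Q+v_rv_r^T)^{-1}v_r\geqslant\tfrac12v_r^T(Q+\rho^2I)^{-1}v_r.$$

The resulting bound is trivial when $v_r=0$. Multiplying by $\mu_r$ and summing,

$$-\frac{d}{dt}\ln Z(t)\geqslant\tfrac12\operatorname{tr}\big(M((1+\rho^2)I+tM)^{-1}\big)=\tfrac12\frac d{dt}\ln\det\big((1+\rho^2)I+tM\big).$$

Integrate over $[0,1]$ and use $Z(0)=1$.

## Proof of Theorem 3.2

Let $\chi_i(\theta)=\sum_jp_{ij}e^{\mathrm i\theta\cdot a_{ij}/\sigma}$. By the Fourier representation of the Gaussian, the expectation is at most $\int\prod_i|\chi_i(\theta)|\,\gamma(\theta)\,d\theta$. Moreover

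$$|\chi_i|\leqslant e^{-(1-|\chi_i|^2)/2}=\exp\Big(-\tfrac12\sum_{j,j'}p_{ij}p_{ij'}\Big(1-\cos\frac{\theta\cdot(a_{ij}-a_{ij'})}\sigma\Big)\Big).$$

Since

$$\tfrac12\sum_{i,j,j'}p_{ij}p_{ij'}(a_{ij}-a_{ij'})(a_{ij}-a_{ij'})^T=\Sigma(p), \tag{A.1}$$

the result follows from Lemma 3.1 with $M=\Sigma(p)/\sigma^2$ and $\rho=1/\sigma$.

## Proof of Lemma 3.4

Let $\Phi(s)=\sum_k\int_0^{s_k}u$. This function tends to $+\infty$ at the boundary of $(-4,4)^\ell$, and its gradient is $u(s)$, with $u$ applied coordinatewise. Let the $G_{ij}$ be independent Gumbel variables, with distribution function $\exp(-e^{-y})$. Let $g$ be an independent standard Gaussian vector. Maximize

$$\sum_{i,j}q_{ij}(c_{ij}+G_{ij})+g\cdot S(q)-\Phi(S(q))$$

over the fractional assignments $q$ with $\|S(q)\|_\infty<4$. This set contains $p$, and the barrier ensures that the maximum is attained.

Let $q$ be a maximizer and $F$ its support, and put $\theta=g-u(S(q))$. The first-order conditions provide numbers $t_i$ such that

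$$g=\theta+u(S(q)),\qquad G_{ij}=t_i-c_{ij}-\theta\cdot a_{ij}\quad(j\in F_i), \tag{A.2}$$

$$G_{ij}\leqslant t_i-c_{ij}-\theta\cdot a_{ij}\quad(j\notin F_i). \tag{A.3}$$

Parametrize the $q$ with support $F$ by the vector $y$ of entries $q_{ij}$, $j\in F_i\setminus\{j_i\}$. Then $S(q)=\sum_ia_{ij_i}+A_Fy$. Equations (A.2) define a $C^1$ map

$$T_F:\big(y,\theta,t,(G_{ij})_{j\notin F_i}\big)\longmapsto(G,g)$$

between spaces of equal dimension. Restrict it to the region where $q$ has support $F$, $\|S(q)\|_\infty<4$, and (A.3) holds. We have shown that the images of these maps cover all values of $(G,g)$. Let $\pi$ be the density of $(G,g)$. The area formula gives

$$1\leqslant\sum_F\int(\pi\circ T_F)\,|\det T_F'|. \tag{A.4}$$

No injectivity is needed for this inequality.

To compute the Jacobian, replace each output $G_{ij}$ with $j\in F_i\setminus\{j_i\}$ by $G_{ij}-G_{ij_i}$. These differences equal $-A_F^T\theta$ plus a constant. The variables $t_i$ and $(G_{ij})_{j\notin F_i}$ then contribute identity blocks to a block triangular matrix. With $s=S(q)$ and $U=\operatorname{diag}(u'(s_k))$, we obtain

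$$|\det T_F'|=\left|\det\begin{pmatrix}0&-A_F^T\\UA_F&I\end{pmatrix}\right|=\det(A_F^TUA_F)\leqslant\det(A_F^TA_F)\prod_ku'(s_k).$$

The last step follows from the Cauchy-Binet formula, because $u'\geqslant1$.

Now fix $y$ and $\theta$. Integrate the Gumbel densities of ball $i$ over (A.3), and then over $t_i$. The result is

$$\int_{\mathbb R}\Big(\prod_{j\in F_i}e^{c_{ij}+\theta\cdot a_{ij}-t_i}\Big)\exp\big(-Z_i(\theta)e^{-t_i}\big)\,dt_i=(|F_i|-1)!\prod_{j\in F_i}p^\theta_{ij}.$$

The only factor that still depends on $y$ is $\prod_ku'(s_k)\gamma_1(\theta_k+u(s_k))$, and we bound it by its supremum over $S_F$. The range of $y$ has volume at most $\prod_i1/(|F_i|-1)!$. The factorials cancel, and (A.4) becomes (3.1).

## Proof of Theorem 3.3

**Normalization.** Discard the pairs $(i,j)$ with $p_{ij}=0$, which can only decrease the left side. Translate the contributions of each ball so that $\sum_jp_{ij}a_{ij}=0$, and then multiply them by $\rho=1/17$. The new vectors $a_{ij}$ and their differences $a_{ij}-a_{ij'}$ have norm at most $\rho$. From now on $S$ and $\Sigma=\sum p_{ij}a_{ij}a_{ij}^T$ refer to the new vectors.

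Multiplying all weights by a constant, we may also assume that $\sum p_{ij}\ln(\omega_{ij}/p_{ij})=0$. Write $\omega(x)=\prod_i\omega_{ix_i}$ and $\mathcal W=\{x:\|S(x)\|_\infty\leqslant4+8/17\}$. We must show that

$$\sum_{x\in\mathcal W}\omega(x)\geqslant\det(I+289\,\Sigma)^{-1/2}. \tag{A.5}$$

Define

$$w_{ij}=2a_{ij}^T(I+4\Sigma)^{-1}a_{ij},\qquad w(x)=\sum_iw_{ix_i},\qquad\bar w=\sum_{i,j}p_{ij}w_{ij}=2\operatorname{tr}\big(\Sigma(I+4\Sigma)^{-1}\big).$$

We apply Lemma 3.4 with $c_{ij}=\ln\omega_{ij}-w_{ij}$. The correction $w_{ij}$ will cancel a term in Step 3. Let $J(\theta)=\sum p_{ij}\ln(p_{ij}/p^\theta_{ij})$. Our normalizations give $J(\theta)=\bar w+\sum_i\ln Z_i(\theta)$, and so

$$e^{-\theta\cdot S(x)}\prod_ip^\theta_{ix_i}=\omega(x)\,e^{\bar w-w(x)-J(\theta)}. \tag{A.6}$$

**Step 1: removing the barrier.** For scalars $\theta$ and $s\in(-4,4)$, put $v=u(s)-s$. Completing the square,

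$$u'(s)\,\gamma_1(\theta+u(s))\,e^{\theta s}=u'(s)\,e^{-sv-s^2/2}\,\gamma_1(\theta+v). \tag{A.7}$$

If $|s|\leqslant3$, then $v=0$ and $u'=1$, so (A.7) is at most $\gamma_1(\theta)$.

If $2\leqslant|s|<4$, we claim that $u'(s)e^{-sv-s^2/2}\leqslant e^{-2-|v|}$. This is clear for $|s|\leqslant3$. For $3<s<4$ we have $v\geqslant0$ and

$$u'(s)=(v+s-2)^2\leqslant(v+2)^2\leqslant4e^v.$$

So the quantity in question is at most $4e^{-2v-9/2}\leqslant e^{-2-v}$. Negative $s$ follow by symmetry.

By Jensen's inequality, $\gamma_1(\theta+v)\leqslant e^{1/24}\int_{v-1/2}^{v+1/2}\gamma_1(\theta+y)\,dy$. On this interval $e^{-|v|}\leqslant e^{1/2-|y|}$. Since $e^{-2+1/24+1/2}<1/2$, it follows that for $2\leqslant|s|<4$ the expression (A.7) is at most

$$\tilde\gamma_1(\theta)=\int\tfrac12e^{-|y|}\,\gamma_1(\theta+y)\,dy.$$

For an assignment $x$ and $\theta\in\mathbb R^\ell$, define

$$\kappa_x(\theta)=\prod_{k:\,|S_k(x)|\leqslant5/2}\gamma_1(\theta_k)\prod_{k:\,|S_k(x)|>5/2}\tilde\gamma_1(\theta_k).$$

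This probability density is a mixture of translates of $\gamma$. The two cases above show that for $s\in(-4,4)^\ell$ with $\|s-S(x)\|_\infty\leqslant1/2$,

$$\prod_ku'(s_k)\,\gamma_1(\theta_k+u(s_k))\leqslant\kappa_x(\theta)\,e^{-\theta\cdot s}. \tag{A.8}$$

**Step 2: summing over supports.** Fix $F$, $\theta$ and $s\in S_F$. Proposition 2.3, rescaled, gives $x\in\prod_iF_i$ with $\|S(x)-s\|_\infty\leqslant8/17<1/2$ and $\theta\cdot S(x)\leqslant\theta\cdot s$. In particular $x\in\mathcal W$. By (A.8), the supremum in (3.1) is therefore at most

$$\sum_{x\in\mathcal W\cap\prod_iF_i}\kappa_x(\theta)\,e^{-\theta\cdot S(x)}.$$

Substitute this into (3.1) and exchange the sums over $F$ and $x$. For fixed $x$, take $j_i=x_i$ in the definition of $A_F$. The supports containing $x$ correspond to the subsets $R$ of $\{(i,j):j\neq x_i\}$. Let $B$ have columns $(p^\theta_{ij})^{1/2}(a_{ij}-a_{ix_i})$, indexed by these pairs. The expansion in principal minors reads $\sum_R\det(B_R^TB_R)=\det(I+BB^T)$. Together with (A.6), it gives

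$$1\leqslant\sum_{x\in\mathcal W}\omega(x)\int\kappa_x(\theta)\,e^{\bar w-w(x)-J(\theta)}\det\big(I+\Gamma_x(\theta)\big)\,d\theta, \tag{A.9}$$

where $\Gamma_x(\theta)=\sum_{i,j}p^\theta_{ij}(a_{ij}-a_{ix_i})(a_{ij}-a_{ix_i})^T$.

**Step 3: the determinant.** Put $h_{ij}=\big((p^\theta_{ij})^{1/2}-p_{ij}^{1/2}\big)^2$ and $h(\theta)=\sum h_{ij}$. The inequality $-\ln y\geqslant1-y$, applied to $y=(p^\theta_{ij}/p_{ij})^{1/2}$, gives $h\leqslant J$. Since $p^\theta_{ij}\leqslant2p_{ij}+2h_{ij}$,

$$\Gamma_x(\theta)\preccurlyeq4\Sigma+4\sum_{i,j}h_{ij}a_{ij}a_{ij}^T+2\sum_ia_{ix_i}a_{ix_i}^T.$$

Bounding the concave function $\ln\det$ by its tangent at $I+4\Sigma$, we get

$$\ln\det(I+\Gamma_x(\theta))\leqslant\ln\det(I+4\Sigma)+4\rho^2h(\theta)+w(x).$$

Thus (A.9) implies

$$1\leqslant e^{\bar w}\det(I+4\Sigma)\sum_{x\in\mathcal W}\omega(x)\int\kappa_x(\theta)\,e^{-(1-4\rho^2)h(\theta)}\,d\theta. \tag{A.10}$$

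**Step 4: the integral.** Let $z_{ij}=\ln(p^\theta_{ij}/p_{ij})$, so that $h_{ij}=p_{ij}(e^{z_{ij}/2}-1)^2$. For real $y$,

$$|e^y-1|\geqslant(1-e^{-1})\min(|y|,1)\geqslant(1-e^{-1})|\sin y|.$$

Hence $(e^{z/2}-1)^2\geqslant0.19\,(1-\cos z)$ for all real $z$. For $\zeta_i=\sum_jp_{ij}e^{\mathrm iz_{ij}}$ we have $1-\operatorname{Re}\zeta_i\geqslant(1-|\zeta_i|^2)/2$. Therefore

$$h(\theta)\geqslant0.19\cdot\tfrac12\sum_{i,j,j'}p_{ij}p_{ij'}\big(1-\cos(z_{ij}-z_{ij'})\big).$$

The difference $z_{ij}-z_{ij'}$ equals $\theta\cdot(a_{ij}-a_{ij'})$ plus a constant. So Lemma 3.1 applies to each translate of $\gamma$ in the mixture $\kappa_x$, with $M=0.19(1-4\rho^2)\Sigma$ by (A.1). Since $0.19(1-4\rho^2)/(1+\rho^2)>1/6$, every integral in (A.10) is at most $\det(I+\Sigma/6)^{-1/2}$.

**Step 5: conclusion.** Let $\lambda_1,\dots,\lambda_\ell$ be the eigenvalues of $\Sigma$. We have shown that

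$$\Big(\sum_{x\in\mathcal W}\omega(x)\Big)^{-2}\leqslant\prod_k\frac{(1+4\lambda_k)^2\,e^{4\lambda_k/(1+4\lambda_k)}}{1+\lambda_k/6}.$$

As $e^y\leqslant1+2y$ on $[0,1]$, each numerator is at most

$$(1+4\lambda_k)(1+12\lambda_k)\leqslant(1+\lambda_k/6)(1+289\lambda_k).$$

This proves (A.5).

## Proof of Corollary 3.5

For the lower bound, apply (1.2) to the vectors $76a_{ij}/t$. For the upper bound, use Theorem 3.2 with $\sigma=t$ and $b=S(p)$. On the cube, the Gaussian weight is at least $e^{-\ell/2}$. The last claim follows from $\det(I+cM)\leqslant c^\ell\det(I+M)$ for $c\geqslant1$ and $M\succcurlyeq0$, together with $\ln76<5$.

## Proof of Corollary 3.6

Let $\mathcal W=\{x:\|S(x)-S(p)\|_\infty\leqslant76\}$. Let $\nu$ range over the distributions on $\mathcal W$, and $\psi$ over the functions of the form $\psi(x)=\sum_i\psi_{ix_i}$. The set of $\nu$ is compact and convex. The minimax theorem and the Gibbs variational principle give

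$$\max_\nu\inf_\psi\big(H(\nu)+E_\nu\psi-E_p\psi\big)=\inf_\psi\Big(\ln\sum_{x\in\mathcal W}e^{\psi(x)}-E_p\psi\Big).$$

By Theorem 3.3 with $\omega_{ij}=e^{\psi_{ij}}$, the right side is at least $H(p)-\frac12\ln\det(I+\Sigma(p))$. The infimum on the left is $H(\nu)$ if $\nu$ has marginals $p$, and $-\infty$ otherwise. This proves existence.

Conversely, any $\nu$ on $\mathcal W$ with marginals $p$ satisfies $H(p)-H(\nu)=D(\nu\|\Pr_p)\geqslant-\ln\Pr_p(\mathcal W)$. Now use the upper bound of Corollary 3.5 and $\frac12+\frac12\ln(1+76^2)<5$.

## Proof of Corollary 3.9

Let $\Sigma_1$ be the covariance of a column of $A$ drawn from $\varphi^*$. By (A.1), $\operatorname{tr}\Sigma_1\leqslant1/2$. Apply Theorem 3.3 with $p_{ij}=\varphi^*_j$ and $\omega\equiv1$ to the columns multiplied by $76/(n\delta)$. The number of assignments with $f\in\mathcal C(\delta)$ is then at least

$$e^{nH(\varphi^*)}\det\Big(I+\frac{76^2\,\Sigma_1}{n\delta^2}\Big)^{-1/2}\geqslant e^{nH(\varphi^*)}\Big(1+\frac{2888}{\ell n\delta^2}\Big)^{-\ell/2}.$$

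We have $\varphi^*_j\propto e^{-\lambda\cdot A_{\cdot j}}$, where the multiplier of an inequality is non-negative, and is zero unless the inequality is binding. So for $f\in\mathcal C(\delta)$,

$$-\sum_jf_j\ln\varphi^*_j-H(\varphi^*)=\lambda\cdot A(f-\varphi^*)\leqslant\Lambda^*\delta.$$

Any set $B$ of such assignments therefore satisfies $\#B\leqslant e^{n(H(\varphi^*)+\Lambda^*\delta)}\Pr_{\varphi^*}(B)$. Finally, the bounded differences inequality gives $\Pr_{\varphi^*}(\|f-\varphi^*\|_2>\vartheta)\leqslant e^{-(\vartheta\sqrt n-1)^2/2}$; see Lemma 4.14 of [OG16]. Dividing the two counts gives the result.

# Appendix B Proofs for §4

We use a standard inequality from the theory of Brascamp-Lieb inequalities (cf. [Bal89]). Let $Q=\sum_rv_rv_r^T$ be positive definite, and let $\eta_r=v_r^TQ^{-1}v_r$, so that $\sum_r\eta_r=\ell$. Then for all $t_r>0$,

$$\det\Big(\sum_rt_rv_rv_r^T\Big)\geqslant\det Q\ \prod_rt_r^{\eta_r}. \tag{B.1}$$

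Indeed, by Cauchy-Binet the logarithm of the left side is a convex function of $(\ln t_r)$. Inequality (B.1) says that it lies above its tangent at the origin.

## Proof of Theorem 4.1, upper bound

Let the $X_j$ be independent geometric variables with arbitrary means $z_j>0$, and put $\sigma_j^2=z_j(1+z_j)$. It suffices to prove that, for all $b$ and all columns of norm at most 1,

$$\Pr(AX=b)\leqslant3^\ell\det(I+\Sigma)^{-1/2}.$$

We use induction on $\ell$, the case $\ell=0$ being trivial. Let $\eta_j=\sigma_j^2a_j^T(I+\Sigma)^{-1}a_j$. These numbers sum to at most $\ell$.

Suppose that some $\eta_j\geqslant1/2$, and let $\Pi$ be the orthogonal projection onto $a_j^\perp$. The vector $\Pi AX$ does not depend on $X_j$. Given the other variables, at most one value of $X_j$ produces $AX=b$, and each value has probability at most $1/(1+z_j)\leqslant1/\sigma_j$. So

$$\Pr(AX=b)\leqslant\sigma_j^{-1}\Pr(\Pi AX=\Pi b).$$

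By Cramer's rule, the compression of $I+\Sigma$ to $a_j^\perp$ has determinant

$$\det(I+\Sigma)\,\frac{\eta_j}{\sigma_j^2\|a_j\|_2^2}\geqslant\frac{\det(I+\Sigma)}{2\sigma_j^2}.$$

The induction hypothesis gives the claim, with the factor $\sqrt2\cdot3^{\ell-1}$.

Suppose now that all $\eta_j<1/2$. Let the $\xi_j$ be independent standard normal variables. Then

$$|Ee^{\mathrm iyX_j}|=\big(1+2\sigma_j^2(1-\cos y)\big)^{-1/2}=E\exp\big(-\xi_j^2\sigma_j^2(1-\cos y)\big).$$

Argue as in the proof of Theorem 3.2, applying Lemma 3.1 for each fixed $\xi$, and then use (B.1). For every $\sigma>0$ we get

$$\Pr(AX=b)\leqslant E\det\Big(I+\sum_j\frac{\xi_j^2\sigma_j^2a_ja_j^T}{1+\sigma^2}\Big)^{-1/2}\leqslant\frac{(1+\sigma^2)^{\ell/2}}{\sqrt{\det(I+\Sigma)}}\prod_jE|\xi_j|^{-\eta_j}.$$

We have $E|\xi_j|^{-1/2}=2^{-1/4}\Gamma(1/4)/\sqrt\pi<\sqrt3$. Jensen's inequality then gives $E|\xi_j|^{-\eta_j}\leqslant3^{\eta_j}$. Let $\sigma\to0$.

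## Proof of Theorem 4.1, lower bound

**Step 1: Poisson weights.** For positive vectors $y,\mu\in\mathbb R^n$ we claim that

$$\sum_{x\in\mathbb Z^n_{\geqslant0}:\ \|Ax-Ay\|_\infty\leqslant76}\ \prod_j\frac{\mu_j^{x_j}}{x_j!}\ \geqslant\ \frac{\exp\big(\sum_jy_j\ln(e\mu_j/y_j)\big)}{\det(I+\sum_jy_ja_ja_j^T)^{1/2}}. \tag{B.2}$$

Use Theorem 3.3 with $M$ balls for each $j$. Each of them contributes $0$ or $a_j$, with weights $1$ and $\mu_j/M$, and with probabilities $1-y_j/M$ and $y_j/M$. The covariance is at most $\sum_jy_ja_ja_j^T$, and $\binom M{k}M^{-k}\leqslant1/k!$. Letting $M\to\infty$ gives (B.2).

**Step 2: mixing.** Let $Q=I+\sum_jz_ja_ja_j^T$. For positive $L,y\in\mathbb R^n$ define the jointly concave function

$$\Psi(L,y)=\lambda\cdot(Ay-b)+\sum_j\Big(y_j\ln\frac{eL_j}{y_j}-L_j-\tfrac12(y_j-z_j)\,a_j^TQ^{-1}a_j\Big).$$

For $\beta\in\mathbb R^\ell$ set

$$R(\beta)=\int_{L>0}\sup\big\{e^{\Psi(L,y)}:y>0,\ \|Ay-\beta\|_\infty\leqslant1\big\}\,dL.$$

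Let $N$ be the left side of (4.1). Apply (B.2) with $\mu_j=L_je^{\lambda\cdot a_j}$ and any $y$ with $\|Ay-b\|_\infty\leqslant1$, bounding $\ln\det$ by its tangent at $Q$. Multiply by $e^{-\lambda\cdot b-\sum_jL_j}$, take the supremum over $y$, and integrate over $L$. Since $\int_0^\infty e^{-L}L^k\,dL=k!$, we obtain

$$N\geqslant R(b)\,(\det Q)^{-1/2}. \tag{B.3}$$

The integrand defining $R$ is log-concave in $(L,\beta)$. The integral is finite, because the polytope is bounded and so the admissible $y$ form a bounded set. By Prékopa's theorem that marginals of log-concave functions are log-concave [Pre73], $R$ is log-concave. It is positive near $b$.

**Step 3: a test distribution.** Take independent exponential variables $\xi_j$ of mean 1, and an independent Gaussian vector $\theta$ with mean 0 and covariance $Q^{-1}$. Put

$$T_j=\tanh(\theta\cdot a_j),\quad L_j=(1+z_j)\xi_j,\quad y_j=z_j\xi_j(1+T_j),\quad\beta=Ay+(\tanh\theta_k)_{k\leqslant\ell}.$$

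Then $y>0$, $Ey=z$, $E\beta=b$ and $\|Ay-\beta\|_\infty\leqslant1$. Write $\mathsf h$ for differential entropy. Use Jensen's inequality, and then the Gibbs variational principle for the conditional law of $L$ given $\beta$:

$$\ln R(b)\geqslant E\ln R(\beta)\geqslant E\Psi(L,y)+\mathsf h(L|\beta)=E\Psi(L,y)+\mathsf h(L)+\mathsf h(\beta|L)-\mathsf h(\beta). \tag{B.4}$$

We estimate these terms in turn. The estimates also show that they are finite.

First, $\mathsf h(L)=\sum_j(1+\ln(1+z_j))$, and $E(1+T_j)\ln(1+T_j)\leqslant ET_j^2\leqslant a_j^TQ^{-1}a_j$. Hence

$$E\Psi(L,y)+\mathsf h(L)\geqslant\mathcal H(z)-\sum_jz_ja_j^TQ^{-1}a_j\geqslant\mathcal H(z)-\ell.$$

Second, for fixed $L$ the map $\theta\mapsto\beta$ has the positive definite Jacobian

$$K(\xi,\theta)=\sum_j\xi_j\operatorname{sech}^2(\theta\cdot a_j)\,z_ja_ja_j^T+\sum_k\operatorname{sech}^2(\theta_k)\,e_ke_k^T,$$

so it is injective. We have $E\ln\xi_j>-0.58$ and $\ln\operatorname{sech}^2s\geqslant-s^2$. The variables $\theta\cdot a_j$ and $\theta_k$ have variance at most 1. So (B.1) gives $E\ln\det K\geqslant\ln\det Q-1.58\,\ell$, and

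$$\mathsf h(\beta|L)=\mathsf h(\theta)+E\ln\det K\geqslant\tfrac12\ln\det(2\pi eQ)-1.58\,\ell.$$

Third, $E\operatorname{Cov}(\beta|\theta)\preccurlyeq2\sum_jz_j^2a_ja_j^T$, because $E(1+T_j)^2\leqslant2$. The map $\theta\mapsto E(\beta|\theta)$ has Jacobian $K_1=K(\mathbf 1,\theta)$, and $0\preccurlyeq K_1\preccurlyeq Q$. By the Gaussian Poincaré inequality, the covariance of $E(\beta|\theta)$ is at most $E(K_1Q^{-1}K_1)\preccurlyeq Q$. Thus $\operatorname{Cov}\beta\preccurlyeq2(I+\Sigma)$. Since the Gaussian maximizes entropy for a given covariance,

$$\mathsf h(\beta)\leqslant\tfrac12\ln\det\big(2\pi e(I+\Sigma)\big)+0.35\,\ell.$$

Substitute the three estimates into (B.4), and then into (B.3). The terms in $\det Q$ cancel, leaving $\ln N\geqslant\ln\mathcal G-2.93\,\ell$.

## Proof of Theorem 4.2

We apply Theorem 4.1 to $A/\sqrt2$ and $b/\sqrt2$, which replaces $\Sigma$ by $\Sigma/2$. This gives $K(b)\leqslant(3\sqrt2)^\ell\mathcal G\leqslant e^{3\ell/2}\mathcal G$. Since $Ax-b$ is integral and $77\sqrt2<109$, it also gives

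$$\inf_\lambda\sum_{x\in\mathbb Z^n_{\geqslant0}:\ \|Ax-b\|_\infty\leqslant108}e^{\lambda\cdot(Ax-b)}\geqslant e^{-3\ell}\mathcal G. \tag{B.5}$$

A homogeneous polynomial $P(t)=\sum_\mu P_\mu t^\mu$ in $\ell$ variables is called *denormalized Lorentzian* if its normalization $\sum_\mu P_\mu t^\mu/\mu!$ is Lorentzian in the sense of Brändén and Huh [BrH20]. We use the following facts from [BrH20] and [BLP23], §4 and §5.

1. The polynomial $\sum_{k=0}^Mt_v^kt_{v'}^{M-k}$ is denormalized Lorentzian, and so is any product of denormalized Lorentzian polynomials.
2. Partial derivatives of Lorentzian polynomials are Lorentzian.
3. If $P$ is denormalized Lorentzian, and $\alpha$ is a non-negative integer vector whose sum is the degree of $P$, then
$$P_\alpha\geqslant\prod_{k=1}^\ell\frac1{e(\alpha_k+1)}\cdot\inf_{t>0}\frac{P(t)}{t^\alpha}.$$

The graph is acyclic, so there is an integer $M$ that bounds all entries of all real $x\geqslant0$ with $\|Ax-b\|_\infty\leqslant108$. Let $d$ be the vector of in-degrees, and put

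$$P(t)=\prod_{\text{edges }v\to v'}\ \sum_{k=0}^Mt_v^kt_{v'}^{M-k}=\sum_{x\in\{0,\dots,M\}^n}t^{Ax+Md}.$$

The vector $\alpha=b+Md=Az+Md$ is non-negative, and $P_\alpha=K(b)$. Let $\alpha^0_k=\max(\alpha_k-108,0)$, and define

$$\tilde P(t)=\sum_{\mu\geqslant\alpha^0}P_\mu t^{\mu-\alpha^0}.$$

The normalization of $\tilde P$ is the derivative of order $\alpha^0$ of the normalization of $P$. By facts 1 and 2, $\tilde P$ is denormalized Lorentzian.

The coefficient of $\tilde P$ at $\alpha-\alpha^0$ is $K(b)$, and every entry of $\alpha-\alpha^0$ is at most 108. Each $x$ in the sum (B.5) satisfies $Ax+Md\geqslant\alpha^0$, so it contributes the term $t^{Ax-b}$ to $\tilde P(t)/t^{\alpha-\alpha^0}$. Fact 3 and (B.5) now give

$$K(b)\geqslant(109e)^{-\ell}e^{-3\ell}\,\mathcal G\geqslant e^{-9\ell}\,\mathcal G.$$
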